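# The Burris–Schelp conjecture for large regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burris and Schelp conjectured that the vertex-distinguishing chromatic index of a graph exceeds the counting lower bound $k$ by at most one. We prove this for all sufficiently large regular graphs, of every degree. We also prove it for all graphs with minimum degree at least $3$ and maximum degree at most $\varepsilon_0k$, where $\varepsilon_0>0$ is an absolute constant. In that range we obtain a stronger statement, which often determines the index exactly. For arbitrary graphs we prove the bound $k+O(\sqrt k)$.

## 1. Introduction

Graphs are finite and simple. In a proper edge-colouring, let $S(v)$ be the set of colours at $v$. The colouring is *vertex-distinguishing* if the sets $S(v)$ are all different. Such a colouring exists exactly when $G$ is *nice*, meaning that it has no isolated edge and at most one isolated vertex. Let $\chi_{vd}(G)$ be the least number of colours needed. If $G$ has $n_d$ vertices of degree $d$, then
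$$\chi_{vd}(G)\ge k(G):=\min\Big\{k:\binom kd\ge n_d\text{ for all }d\Big\}.$$

**Conjecture** (Burris and Schelp [4]). Every nice graph satisfies $\chi_{vd}(G)\le k(G)+1$.

**Previous results.** Write $k=k(G)$ and $n=|V(G)|$.

- The conjecture holds for unions of cycles and for unions of paths [1], for graphs with $\Delta\ge\sqrt{2n}+4$ and $\delta\ge5$ [2], and for large regular graphs of even order and degree at least $(1+\varepsilon)n/2$ [9].
- For $d$-regular graphs with $d\ge\log_2n\ge8$, Gao, Shan, Wang and Zhou [10] proved $\chi_{vd}\le k+3$.
- For $d$-regular graphs with $d$ fixed, Czerwiński [6] proved $\chi_{vd}\le(1+o(1))k$.
- Every nice graph satisfies $\chi_{vd}\le n+1$ [3] and $\chi_{vd}\le5.5k+6.5$ [10].

I have not been able to consult the very recent preprint [12], and make no comparison with it.

**New results.**

**Theorem 1.** There is $n_0$ such that every regular graph $G$ of degree at least $2$ on at least $n_0$ vertices satisfies $\chi_{vd}(G)\le k(G)+1$.

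The constant $n_0$ does not depend on the degree. The bound is sharp. If $4\mid k$ and a cubic graph on $\binom k3$ vertices had a vertex-distinguishing $k$-colouring, each colour would cover $\binom{k-1}2$ vertices, an odd number.

**Theorem 2.** For every $\eta>0$ there is $\varepsilon>0$ such that the following holds for every integer $K$. If $3\le\delta(G)\le\Delta(G)\le\varepsilon K$ and
$$n_d\le\Big(1-\frac{2+\eta d}{K}\Big)\binom Kd\qquad(3\le d\le\Delta(G)),$$
then $\chi_{vd}(G)\le K$.

Take $\eta=1/3$ and $K=k+1$, and note that $\binom kd=(1-d/K)\binom Kd$. It follows that, for an absolute constant $\varepsilon_0>0$,
$$\text{the conjecture holds whenever }3\le\delta(G)\le\Delta(G)\le\varepsilon_0k(G).\tag{1}$$

Taking $K=k$ goes beyond the conjecture. For fixed $d\ge3$, there are $\binom{k-1}{d-1}$ values of $n$ with $\binom{k-1}d<n\le\binom kd$. For all but a fraction $2/d+o(1)$ of them, every $d$-regular graph on $n$ vertices has $\chi_{vd}=k$.

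**Theorem 3.** Every nice graph satisfies $\chi_{vd}(G)\le k(G)+O\big(\sqrt{k(G)}\big)$.

The conjecture in full generality is not proved here.

**Method.** We use the linked Kempe chains of Balister, Kostochka, Li and Schelp [2], also used for digraphs in [8]. Those papers apply them to an extremal colouring. We apply them to a uniformly random colouring and show that the unused colour sets are evenly spread. This lets us distinguish vertices one at a time along a spanning tree. The last two vertices of each tree need more room, which Section 4 provides by induction on the number of colours.

## 2. Unused sets in a random colouring

We write $A+b$ for $A\cup\{b\}$, $A-c$ for $A\setminus\{c\}$, and $y_+$ for $\max\{y,0\}$.

Consider a loopless multigraph and a set $Q$ of $q$ colours. Some vertices are declared *placed*, and these are partitioned into *classes*. Each class $W$, possibly empty, has a *rank* $r$, and all its vertices have degree $r$.

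A proper edge-colouring from $Q$ is *admissible* if vertices in the same class have different colour sets. A *hole* of $W$ is an $r$-subset of $Q$ that is not the colour set of any vertex of $W$. The *hole density* of $W$ is $1-|W|/\binom qr$.

A *vertex condition* has the form "$S(v)=A$", where $v$ is unplaced. A *hole condition* has the form "$A$ is a hole of the class $W'$". A transposition $\tau$ of $Q$ *moves* the condition if $\tau A\ne A$.

**Lemma 4.** Let $\Omega\neq\varnothing$ be the set of admissible colourings satisfying a given list of conditions, with the uniform distribution. Suppose the transposition $\tau$ moves $m_1$ vertex conditions and $m_2$ hole conditions in the list. Fix a class $W$ of rank $r$. For each $r$-set $T$, let $H_T$ be the event that $T$ is a hole of $W$, and let $E_T$ be either the sure event or a hole condition not moved by $\tau$. Then
$$\sum_T\big(\mathbb P(H_T\cap E_T)-\mathbb P(H_{\tau T}\cap E_T)\big)_+\le m_1+2m_2 .$$

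*Proof.* Let $\tau=(a\,b)$ and fix a colouring in $\Omega$. Call a vertex *odd* if it sees exactly one of $a,b$. Join two odd vertices by a *link* if they lie in the same class and $\tau$ interchanges their colour sets.

The links and the edges coloured $a$ or $b$ form a multigraph of maximum degree at most two. The ends of its nontrivial path components are the unplaced odd vertices and the placed odd vertices $w$ for which $\tau S(w)$ is a hole.

Swap $a$ and $b$ on one such path. Linked vertices on it exchange their sets, and the set of each end is replaced by its image under $\tau$. No other set changes. The new colouring is therefore admissible and has the same links, and repeating the swap undoes it. The holes change only at placed ends $w$, where the hole $\tau S(w)$ is replaced by $S(w)$.

Suppose $T$ is a hole of $W$ and $\tau T$ is not. The vertex of $W$ with set $\tau T$ is then an end of a path. Call $T$ *blocked* if swapping this path takes the colouring out of $\Omega$. On the colourings where $T$ is not blocked, the swap is an injection from $H_T\setminus H_{\tau T}$ to $H_{\tau T}\setminus H_T$ that preserves $E_T$. So the term indexed by $T$ is at most $\mathbb P(T\text{ is blocked})$.

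In any one colouring, an unmoved condition forbids no swap, and a moved condition forbids at most one. The forbidden path has two ends, so it blocks at most two sets. For a vertex condition one end is unplaced, so it blocks at most one. Thus at most $m_1+2m_2$ sets are blocked. ∎

**Lemma 5.** Let $g:\binom Qr\to\mathbb R$ have mean $\bar g$, and suppose $\sum_T(g(T)-g(\tau T))_+\le m$ for every transposition $\tau$. Let $1\le t<r$, and let $A,X\subseteq Q$ be disjoint, with $|A|=r-t$ and $x=|X|\ge2t+1$. Then the mean of $g(A\cup R)$ over $R\in\binom Xt$ is at least $\bar g-3m/\binom xt$.

*Proof.* For $X\subseteq Z\subseteq Q$, let $\mathcal F_Z$ be the family of $r$-sets $T$ with $T\setminus Z=A\setminus Z$, and let $g_Z$ be the mean of $g$ on $\mathcal F_Z$. We must compare $g_X$ with $g_Q=\bar g$.

Let $z\notin Z$. A uniform permutation of $Z$, followed by $(z\,e)$ with $e$ uniform in $Z+z$, is a uniform permutation of $Z+z$. So if $T$ is uniform in $\mathcal F_Z$, then $(z\,e)T$ is uniform in $\mathcal F_{Z+z}$. Hence
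$$g_{Z+z}-g_Z\le m/|\mathcal F_Z|.$$

Enlarge $Z$ from $X$ to $Q$ one element at a time, starting with an element of $A$. After the first step, $|\mathcal F_Z|=\binom{|Z|}j$ with $j\ge t+1$ and $|Z|-j\ge x-t\ge t+1$. Therefore
$$\bar g-g_X\le\frac m{\binom xt}+\sum_{i>x}\frac m{\binom i{t+1}}=\Big(1+\frac{t+1}t\Big)\frac m{\binom xt}\le\frac{3m}{\binom xt}.\qquad∎$$

Now let $u\ne v$ be unplaced vertices with $S(u)=U$ and $S(v)=V$ in some admissible colouring. Put $X=Q\setminus(U\cup V)$ and assume $x=|X|\ge5$. Choose an admissible colouring uniformly at random subject to $S(u)=U$ and $S(v)=V$.

Let $W$ be a class of rank $|U|+1\ge2$ and hole density $\rho$. A colour $b\in X$ *fits* $u$ if $U+b$ is a hole of $W$. Let $\alpha_u$ be the expected number of colours that fit $u$. In (c) and (d) below we also have a class $W'$, possibly equal to $W$, of rank $|V|+1\ge2$ and hole density $\rho'$. We use it to define "fits $v$" and $\alpha_v$.

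**Lemma 6.**

(a) $\alpha_u\ge\rho x-6$.

(b) If $|U|\ge2$, then $\alpha_u\ge\rho(x-1)-m_0-12/x$, where $m_0=1$ if $U\not\subseteq V$ and $m_0=2$ otherwise.

(c) If $U\not\subseteq V$, the expected number $\beta$ of colours fitting both $u$ and $v$ satisfies $\beta\ge\alpha_v(\rho-13/x)-1$.

(d) If $U\ne V$ and $\rho\rho'x\ge20$, then $\beta>0$.

*Proof.* The function $g(T)=\mathbb P(H_T)$ has mean $\rho$. By Lemma 4 it satisfies the hypothesis of Lemma 5 with $m=2$. Taking $A=U$ and $t=1$ gives (a).

For (b), choose $c\in U$, outside $V$ if possible. For each $e\in X$, the transposition $(c\,e)$ moves $m_0$ conditions, so Lemma 4 gives
$$\sum_{b\in X-e}g(U-c+e+b)\le\alpha_u+m_0.$$
Average over $e$. By Lemma 5 with $A=U-c$ and $t=2$, the left side has average at least $(x-1)\big(\rho-6/\binom x2\big)$. This proves (b).

For (c), choose $c\in U\setminus V$, and let $E_b$ be the event that $b$ fits $v$. For distinct $e,b\in X$, the transposition $(c\,e)$ moves neither $V$ nor $V+b$. Hence Lemma 4 gives, for each $e\in X$,
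$$\sum_{b\in X-e}\mathbb P(H_{U-c+e+b}\cap E_b)\le\beta+1.\tag{2}$$
If $\mathbb P(E_b)>0$, add $E_b$ to the list of conditions. Lemmas 4 and 5, with $m=4$, $A=U-c+b$ and $t=1$, give
$$\sum_{e\in X-b}\mathbb P(H_{U-c+e+b}\mid E_b)\ge\rho(x-1)-12\ge\rho x-13.$$
Summing (2) over $e$ now yields $\alpha_v(\rho x-13)\le x(\beta+1)$.

For (d), we may assume by symmetry that $U\not\subseteq V$. Both $\rho x$ and $\rho'x$ are at least $20$. So (a) and (c) give $\beta\ge(0.7\rho'x)(0.35\rho)-1>0$. ∎

We use this lemma as follows. Given an edge $uv$ with both ends unplaced, delete it, pass to a colouring in which some $b$ fits $u$, and restore the edge with colour $b$. Then $u$ can join $W$. We call this *placing $u$ along $uv$*. If $b$ fits both ends and $U\ne V$, we can place both at once.

## 3. Placing along a forest

**Proposition 7.** Suppose $n_d\le(1-\rho_d)\binom Kd$, with $\rho_d\ge0$, for each degree $d$ of $G$. Let $F$ be a forest in $G$ whose trees have at least three vertices each, all of degree at least two in $G$. Form $G^+$ by adding $\ell_e\ge0$ parallel copies of each edge $e$ of $F$. Assume that:

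1. $G^+$ has a proper $K$-edge-colouring in which the vertices outside $F$ have distinct colour sets;
2. every edge $e=uv$ of $F$ satisfies
$$\rho_{\deg_G u}\,\rho_{\deg_G v}\,\max\{\ell_e,\ K-\deg_{G^+}u-\deg_{G^+}v\}\ge20.$$

Then $\chi_{vd}(G)\le K$.

*Proof.* Use one class for each degree $d$ of $G$. Its hole density is always at least $\rho_d$. Initially the vertices outside $F$ are placed.

Treat the trees one at a time. In a tree, choose an edge $uv$, and order the other vertices by decreasing distance from it. For each such vertex $z$ in turn, delete the copies of the edge $e$ joining $z$ to its parent, and place $z$ along $e$. The copies of the other edges at $z$ have already been deleted, so $z$ has the correct degree.

At this step $x$ is at least the maximum in assumption 2. By Lemma 6(a), some colouring has at least two colours that fit $z$. The last $z$ has parent $u$ or $v$. We use this choice of two colours to ensure that $u$ and $v$ have different colour sets once $uv$ and its copies are deleted. Lemma 6(d) then places both $u$ and $v$.

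At the end all copies have been deleted and every vertex is placed. ∎

**Proof of Theorem 3.** There are finitely many graphs for each value of $k$, so assume $k$ is large. Put $s=\lceil200\sqrt k\rceil$ and $K=k+s$. Note that $\Delta\le k$ and $n_1\le k$.

We may take $\rho_d=1-(k/K)^d$. This is at least $s/K$ for $d\ge1$, and at least $1/2$ for $d\ge s/4$. Call a vertex *big* if its degree is at least $s/4$.

*The forest.* Let $G'$ be obtained by deleting the vertices of degree at most one. Each vertex $v$ of $G'$ picks $\min\{2,\deg_{G'}v\}$ of its edges in $G'$.

The vertices with $\deg_{G'}v\ge s/8$ can pick so that no vertex is the other end of more than $\lceil16k/s\rceil$ of their picks. Indeed, spreading each vertex's two picks evenly achieves this fractionally, and flows are integral. The other vertices pick arbitrarily. At most $8k/s$ of these are big, since each big one is adjacent to more than $s/8$ leaves. Thus the picked edges with two big ends form a graph of maximum degree at most $24k/s+3\le\sqrt k/8-1$.

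A component of the picked graph with at most two vertices is a component of $G'$. Let $F$ consist of a spanning tree of each other component. Put $\ell_e=80$ if both ends of $e$ are big, and $\ell_e=0$ otherwise.

*The initial colouring.* We use the Goldberg–Seymour theorem [5]. It implies that a loopless multigraph of maximum degree at most $k$ is $(k+1)$-edge-colourable if, for every even $h\ge2$, any $h+1$ vertices span at most $h(k+1)/2$ edges.

Identify all leaves of $G$. Twice the number of edges spanned by $h+1$ vertices is then at most
$$\min\{(h+1)k,\ h(h-1)+2k\}\le h(k+1),$$
using the first term for $h\ge k$ and the second for $2\le h\le k$. So $G$ has a proper $(k+1)$-edge-colouring in which all pendant edges have different colours.

Give one new colour to the edges of the two-vertex components of $G'$. The vertices outside $F$ are now distinguished by their degrees and pendant edges. By Vizing's theorem the copies need at most $10\sqrt k$ further colours. We have used at most $k+s/4$ colours in total.

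The product in assumption 2 is at least $\frac14\cdot80$, $\ \frac12\cdot\frac sK\cdot\frac s2$, or $(\frac sK)^2\frac K2$, according as $e$ has two, one or no big ends. Each is at least $20$, so $\chi_{vd}(G)\le k+s$. ∎

## 4. Proof of Theorem 2

### 4.1 A lemma on connectivity

Call a path $wuvw'$ in a connected graph *removable* if deleting its end edges $wu$ and $vw'$ leaves the graph connected.

**Lemma 8.** Let $H$ be a connected graph.

(a) If $H$ has at least $\frac32|V(H)|$ edges, it has a removable path.

(b) Suppose at most two vertices of $H$ are marked, some vertex is unmarked, and all unmarked vertices have degree at least three. Then there is a matching of at most two edges, on unmarked vertices, whose deletion leaves $H$ connected and leaves an edge with each end marked or matched.

*Proof.* (a) Take a spanning tree $T$. More than $|V(H)|/2$ edges lie outside $T$, so two of them, $uv$ and $uw$, share a vertex. Name them so that $w$ is not on the path in $T$ from $u$ to $v$. Let $w'$ be the neighbour of $v$ on that path. Then $T+uv-vw'$ is a spanning tree avoiding $wu$ and $vw'$.

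(b) Take a spanning tree with a vertex of degree at least three. It has at least three leaves, hence an unmarked leaf $u$. Since $H-u$ is connected, no edge at $u$ is a bridge.

If $u$ has a marked neighbour, match $u$ to an unmarked neighbour. Otherwise, use two non-tree edges at $u$ to construct $wuvw'$ as in (a). Take the matching $\{wu,vw'\}$ if $w'$ is unmarked, and $\{uv\}$ if $w'$ is marked. ∎

### 4.2 The induction

We may assume $\eta\le1/3$. Put $\gamma=\eta/100$ and take $\varepsilon$ sufficiently small in terms of $\gamma$. Then $K\ge3/\varepsilon$ is large. Constants in $O(\cdot)$ are absolute. Define
$$h_d(q)=\frac{2+\eta d}q+\gamma\,\frac{K-q}K.$$
We prove the following for $\lceil K/2\rceil\le q\le K$. The case $q=K$ is Theorem 2.

> $P(q)$: If all degrees of $G$ lie in $[3,\varepsilon K]$, and $n_d\le(1-h_d(q))\binom qd$ for all $d$ in that range, then $\chi_{vd}(G)\le q$.

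For $q=\lceil K/2\rceil$ we have $h_d(q)\ge\gamma/3$. Proposition 7 applies with a spanning tree of each component and no copies.

Now assume $P(q)$, and let $G$ satisfy the hypothesis of $P(q+1)$. Put
$$N_d=\binom qd,\qquad B_d=\binom q{d-1}.$$
These count the $d$-sets that avoid and that contain the new colour, respectively. We have
$$\frac dq\le\frac{B_d}{N_d}\le\frac{2d}q\le4\varepsilon,\qquad B_{d-1}\le4\varepsilon B_d,\qquad n_d\le(1-h_d(q+1))N_d+B_d.\tag{3}$$
In particular, at most $2B_d$ vertices have degree less than $d$. Call $d$ *full* if $n_d>N_d/2$.

### 4.3 Choosing the edges of the new colour

Given a matching $M$, call its vertices *covered*, and let $m_d$ be the number of covered vertices of degree $d$. Degrees always refer to $G$.

A component of $G-M$ is *rooted* if it has an edge with both ends covered. It is *thin of level $d$* if it is obtained by deleting exactly one edge from a component of $G$ of minimum degree $d$.

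**Lemma 9.** There is a matching $M$ such that, with $G''$ the union of the components of $G$ that meet $M$:

1. $m_d\le(1-\gamma/2)B_d$ for every $d$;
2. if $d$ is full, then $m_d\ge(1-\gamma)B_d$ and $G''$ has at least $(1+\gamma)B_d$ vertices of degree $d$;
3. every component of $G''-M$ is rooted or thin, and at most $\lceil2\gamma B_d\rceil$ are thin of level $d$.

*Proof.* Start with $M=\varnothing$ and perform one stage for each full $d$, in increasing order, maintaining property 3. During stage $d$, write $N=N_d$ and $B=B_d$. Call a vertex *special* if it is currently covered or has degree less than $d$, and *ordinary* otherwise.

The stage will add at most $10B$ edges, all between ordinary vertices. By (3), we therefore have $|M|=O(\varepsilon B)$ at its start. Throughout the stage there are $O(B)=O(\varepsilon N)$ special vertices, and their total degree is $O(\varepsilon KB)=O(\varepsilon dN)$. This gives two facts.

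**(F1)** *If $d\ge4$, all but $O(\varepsilon N)$ vertices of degree $d$ lie in components of $G-M$ that have a removable path on ordinary vertices.*

Consider the subgraph induced by the ordinary vertices. A path removable in a component of this subgraph is also removable in the corresponding component of $G-M$. Let $Z$ be the union of the components of the subgraph that have no removable path. By Lemma 8(a), $Z$ spans at most $\frac32|Z|$ edges. So it sends at least $(d-3)|Z|$ edges to special vertices, and $|Z|=O(\varepsilon N)$.

The conclusion of (F1) also holds at the start of stage $3$, when Lemma 8(a) applies to every component of $G$.

**(F2)** *All but $O(\varepsilon N)$ vertices $z$ of degree $d$ are ordinary and have an ordinary neighbour $y$ with the following property. Either $zy$ is not a bridge of $G-M$, or the side of this bridge containing $y$ has no special vertex.*

Only $O(\varepsilon N)$ vertices are special or have at least $d-2\ge d/3$ special neighbours. Any other exception is incident with three bridges that each lead to a special vertex. Take a spanning tree of each component of $G-M$ and repeatedly delete ordinary leaves. Each such exception keeps degree at least three. So their number is at most the number of remaining leaves, all of which are special.

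*First part of the stage.* There are two cases.

- Suppose at least $2\gamma B$ components of $G-M$ have no special vertex and have between one and four vertices of degree $d$. Take $\lceil2\gamma B\rceil$ of them. In each, reserve a vertex $z$ of degree $d$, and add to $M$ one edge of a cycle avoiding $z$. Such a cycle exists because deleting $z$ leaves minimum degree at least two. These components become thin of level $d$, and we leave them untouched for the rest of the stage.
- Otherwise, only $O(B)$ vertices of degree $d$ lie in components of $G-M$ having at most four such vertices. By (F1), we can choose at most $\lceil(1+\gamma)B/5\rceil$ components that have removable paths on ordinary vertices and together contain at least $(1+\gamma)B$ vertices of degree $d$. In each, add the end edges of such a path to $M$. These components are now rooted.

In both cases we have added at most $B$ edges, and $m_d<(1-\gamma)B$.

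*Second part of the stage.* While $m_d<(1-\gamma)B$, choose $z,y$ as in (F2). Require that $z$ lie outside the thin components created in this stage and, if $d\ge4$, that it satisfy (F1). This is possible because $n_d>N/2$. Let $H$ be the component of $G-M$ containing $z$.

(i) If $H$ is rooted, add $zy$ to $M$. If $zy$ was a bridge, the side containing $z$ is still rooted. Root the other side by Lemma 8(b), with $y$ marked.

(ii) If $H$ has no special vertex, add $zy$ to $M$. Root the one or two resulting components by Lemma 8(b), with the covered vertices marked.

(iii) Otherwise $H$ is either thin of a lower level, or a component of $G$ that does not meet $M$ but has a special vertex. In both cases it has a vertex of degree less than $d$, so $d\ge4$. Root $H$ by adding the end edges of the path from (F1).

Steps (i) and (ii) each add at most five edges and increase $m_d$, so together they occur at most $B$ times. Step (iii) adds two edges. It occurs at most $2B$ times, since a vertex in a rooted component stays in a rooted component. So the stage ends after adding at most $10B$ edges, with
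$$(1-\gamma)B\le m_d\le(1-\gamma)B+10.$$

Later stages do not change $m_d$, and $m_d=O(\varepsilon B_d)$ when $d$ is not full. This proves property 1.

It remains to count the vertices of degree $d$ in $G''$. In the second case of the first part, there are at least $(1+\gamma)B$ by construction. In the first case, $G''$ contains at least $(1-\gamma)B$ covered ones and at least $2\gamma B$ reserved ones. ∎

### 4.4 Completing the induction

Take $M$ from Lemma 9 and put $G'=G-V(G'')$. By (3),
$$h_d(q)-h_d(q+1)\le\frac d{q^2}+\frac\gamma q\le\frac{3\gamma}q\le\gamma\frac{B_d}{N_d}.$$
So for full $d$, the number of vertices of degree $d$ in $G'$ is at most
$$(1-h_d(q+1))N_d-\gamma B_d\le(1-h_d(q))N_d.$$
The last bound also holds for the other $d$, since $h_d(q)\le1/2$. By $P(q)$, the graph $G'$ has a vertex-distinguishing colouring from $Q=\{1,\dots,q\}$.

Give $M$ the colour $q+1$. We colour $G-M$ from $Q$ using two classes for each $d$. The uncovered vertices of degree $d$ go into a class of rank $d$, and the covered ones into a class of rank $d-1$. The vertices of $G'$ are already placed, and it suffices to place the rest.

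At all times, each covered class has hole density at least $\gamma/2$. Each uncovered class has hole density at least $(2+\eta)/q$. This is clear if $d$ is not full. If $d$ is full, the number of holes is at least
$$N_d-n_d+m_d\ge h_d(q+1)N_d-\gamma B_d\ge\Big(\frac{2+\eta d}{q+1}-\frac{2\gamma d}q\Big)N_d\ge\frac{2+\eta}qN_d.$$

Add the components of $G''-M$ one at a time. Take the thin ones first, in increasing order of level, and then the rooted ones. In a rooted component, choose an edge $uv$ with both ends covered. In a thin component, choose an edge $uv$ with $u$ covered and $v$ uncovered.

Temporarily contract $uv$ to a vertex $o$, keeping parallel edges, and colour the component greedily. Take a spanning tree rooted at $o$. Place every vertex other than $o$ along the edge to its parent, treating children before parents. At each step $x\ge q-3\varepsilon K\ge(1-6\varepsilon)q$. A covered vertex can be placed by Lemma 6(a). An uncovered vertex can be placed by Lemma 6(b), because
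$$\frac{2+\eta}q(x-1)-\frac{12}x\ge2+\frac\eta2.\tag{4}$$

Now split $o$ back into $u$ and $v$, with $uv$ still absent. Their colour sets $U,V$ are nonempty and disjoint, and again $x\ge(1-6\varepsilon)q$. If the component is rooted, Lemma 6(d) places both vertices.

Suppose the component is thin of level $d$. At most $2\sum_{i\le d}\lceil2\gamma B_i\rceil\le5\gamma B_d$ covered vertices have been placed so far. Since $u$ has degree at least $d$, its class has hole density at least $1-5\gamma$. Lemma 6(b) with $m_0=1$, together with (4), gives $\alpha_v\ge1+\eta/2$. By Lemma 6(c),
$$\beta\ge(1+\eta/2)(1-6\gamma)-1>0.$$
So both vertices can be placed in this case too. This proves $P(q+1)$, and with it Theorem 2. ∎

## 5. Proof of Theorem 1

Let $G$ be $d$-regular on $n$ vertices. Since $2\le n\le\binom kd\le2^k$, we have $k\ge d+1$, and $k$ is large when $n$ is. The case $d=2$ is proved in [1], and (1) covers $3\le d\le\varepsilon_0k$. Assume $d>\varepsilon_0k$ and put $\ell=\lceil80/\varepsilon_0^2\rceil$.

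**Case 1: $k-d\ge3\ell$.** With $K=k+1$ we may take $\rho_d=d/K\ge\varepsilon_0/2$. By Vizing's theorem, $G$ has a proper $(d+1)$-edge-colouring. The union of three colour classes has all degrees equal to $2$ or $3$. Let $F$ consist of a spanning tree of each of its components. Add $\ell$ copies of each edge of $F$ and colour them with $3\ell$ further colours. Proposition 7 gives $\chi_{vd}(G)\le k+1$.

**Case 2: $k-d<3\ell$.** Here $n\le k^{3\ell}$. The balancing theorem of [2] states that, for $k\ge\chi'(G)$, some proper $k$-edge-colouring uses any two colour sets of the same size on numbers of vertices differing by at most two. Take such a colouring $\varphi$. Since $n\le\binom kd$, no set is used three times. Call two vertices with the same set *twins*.

The *traces* of an edge $uv$ are $S(u)-\varphi(uv)$ and $S(v)-\varphi(uv)$. Disregard edges that join twins. Each vertex keeps at least $d-1$ edges, and each remaining edge has two different traces. Say that two edges *conflict* if they have a common trace. A given $(d-1)$-set is a trace of at most $2(k-d+1)$ edges, so each edge conflicts with at most $D=12\ell$ others.

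Sample the remaining edges independently with probability $p=1/(10D)$. Let $H$ consist of the sampled edges that conflict with no other sampled edge. Each remaining edge lies in $H$ with probability between $0.9p$ and $p$.

The degree of a vertex in $H$ depends on at most $d(D+1)$ choices, each of which changes it by at most $D+1$. By the bounded differences inequality, it lies outside $[0.8pd,1.1pd]$ with probability $e^{-\Omega(k)}$. Since $n\le k^{3\ell}$, we can fix $H$ with all degrees in this interval.

By Vizing's theorem, $H$ decomposes into at most $1.6pd$ matchings. Hence, for any $j$ pairs of twins, some matching of $H$ covers at least $j$ of their $2j$ vertices.

The vertex sets that can be covered by a matching of $H$ are the independent sets of a matroid [7]. Rado's theorem [11] says that a family of sets has an independent transversal if the union of any $j$ of them has rank at least $j$. Therefore some matching $M\subseteq H$ covers at least one vertex of every pair of twins.

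Recolour $M$ with the colour $k+1$. Uncovered vertices keep their sets, and no two of them are twins. The set of a covered vertex is a trace together with $k+1$, and all these traces are different. So the colouring is vertex-distinguishing. ∎

## References

1. P. N. Balister, B. Bollobás, R. H. Schelp, Vertex distinguishing colorings of graphs with $\Delta(G)=2$, *Discrete Math.* 252 (2002), 17–29.
2. P. N. Balister, A. Kostochka, H. Li, R. H. Schelp, Balanced edge colorings, *J. Combin. Theory Ser. B* 90 (2004), 3–20.
3. C. Bazgan, A. Harkat-Benhamdine, H. Li, M. Woźniak, On the vertex-distinguishing proper edge-colorings of graphs, *J. Combin. Theory Ser. B* 75 (1999), 288–301.
4. A. C. Burris, R. H. Schelp, Vertex-distinguishing proper edge-colorings, *J. Graph Theory* 26 (1997), 73–82.
5. G. Chen, G. Jing, W. Zang, Proof of the Goldberg–Seymour conjecture on edge-colorings of multigraphs, arXiv:1901.10316.
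6. S. Czerwiński, An asymptotic version of the Burris–Schelp conjecture for regular graphs of fixed degree, arXiv:2611.40105.
7. J. Edmonds, D. R. Fulkerson, Transversals and matroid partition, *J. Res. Nat. Bur. Standards* 69B (1965), 147–153.
8. Y. Gao, Z. Qin, S. Shan, Vertex-distinguishing chromatic index of digraphs, arXiv:2608.01122.
9. Y. Gao, S. Shan, G. Wang, Vertex-distinguishing and sum-distinguishing edge coloring of regular graphs, arXiv:2412.05352.
10. Gao, Shan, Wang, Zhou, Vertex-distinguishing edge coloring of graphs, arXiv:2512.10827.
11. R. Rado, A theorem on independence relations, *Quart. J. Math.* 13 (1942), 83–89.
12. Vertex-distinguishing edge and total colorings of graphs, preprint, arXiv:2612.14290.
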